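\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Mthm}{Theorem}
\renewcommand{\theMthm}{\Alph{Mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\GS}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Semimatroids classify toric and elliptic arrangements]{Group actions on semimatroids classify toric and elliptic arrangements}
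\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delucchi and Riedel attach a group action on a semimatroid to every toric or elliptic arrangement. We prove that this action is a complete topological invariant. Two actions are isomorphic if and only if the arrangements are diffeomorphic, and if and only if their complements are homotopy equivalent over the ambient group. For a large class of toric arrangements the homotopy type of the complement alone suffices.

As an application we obtain supersolvable line arrangements with the same intersection lattice and nonisomorphic fundamental groups, as well as lattices whose realizations have exponentially many different fundamental groups. No machine computation is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A basic question about an arrangement is how much of the topology of its complement is combinatorial. For finite arrangements of complex hyperplanes the matroid determines the cohomology ring \cite{OT}, but the correspondence fails in both directions at the level of homotopy types. Rybnikov \cite{Ryb} found two realizations of one matroid with nonisomorphic fundamental groups. Eschenbrenner and Falk \cite{EF} found realizations of different matroids with diffeomorphic complements.

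We show that for toric and elliptic arrangements there is an exact correspondence, and that its combinatorial side is the group action on a semimatroid introduced by Delucchi and Riedel \cite{DR}.\medskip

\noindent{\bf Motivation.} Several structures have been proposed as the matroid of a toric arrangement: arithmetic matroids \cite{dAM}, matroids over $\Z$ \cite{FM}, the poset of layers and its axiomatization by Bibby \cite{Bib}, and the action of the deck group on the semimatroid of the lifted periodic arrangement \cite{DR}. The last one was designed to unify the enumerative theory of the subject. It is natural to ask which of them controls the topology.

For cohomology the situation is well understood. Extending work of De Concini and Procesi \cite{DCP}, the paper \cite{CDDMP} presents the integral cohomology ring in terms of the layers and the defining characters. See \cite{BR} for a recent treatment of abelian arrangements. Pagaria \cite{Pag2} showed that the poset of layers alone does not determine this ring, and that neither the arithmetic matroid nor the matroid over $\Z$ determines the poset. He also showed that the space of arrangements with given characters and given poset can be disconnected \cite{Pag1}. The known models of the homotopy type \cite{dAD,DP} are built from the cell structure of a real arrangement, that is, from oriented data (compare \cite{DK}). To our knowledge, no combinatorial structure had been shown to be equivalent to the homotopy type.

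A second motivation comes from Rybnikov's theorem itself. Its proofs and later variants \cite{Ryb,ACCM,ACGM,AGV} separate individual pairs of groups by long computations in nilpotent or metabelian quotients. One would like a mechanism that explains why the groups differ and that works in families.\medskip

\noindent{\bf Results.} We prove the following. Table \ref{table} summarizes the two classification theorems.
\begin{itemize}
\item[--] The action on the semimatroid determines a toric or elliptic arrangement up to diffeomorphism. Conversely, the homotopy type of the complement over the ambient group determines the action (Theorem \ref{thm:A}).
\item[--] If a toric arrangement has enough members in each direction and satisfies a mild condition on its characters, then the map to the ambient torus can be recovered from the abstract fundamental group. Such complements are diffeomorphic as soon as they are homotopy equivalent (Theorem \ref{thm:B}).
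\item[--] The poset of layers, even together with the characters, does not determine the fundamental group. The same examples show that Rybnikov's phenomenon occurs among supersolvable line arrangements, and that one lattice with $n$ atoms can carry $2^{n/3-O(\log n)}$ different groups (Theorem \ref{thm:C}). We know of no earlier supersolvable example, and of no earlier family in which the number of groups is unbounded.
\end{itemize}

Some of the ideas have clear ancestors. The passage from a deformation to a diffeomorphism follows Randell \cite{Ran}, and a toric version is in \cite{Pag1}. The new point there is that the \emph{periodic} semimatroid has a connected space of realizations. Detecting multiple intersections by vanishing cup products goes back to Falk \cite{Fal}, and Marco \cite{Mar} used resonance to constrain isomorphisms of arrangement groups. We apply this idea in an infinite cover, where the deck group singles out the classes of finite support. Roots of unity have been used to distinguish \emph{embeddings} of curves and line arrangements, see \cite{AFG,ACM}.\medskip

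\noindent{\bf Structure of the paper.} Section \ref{sec:objects} fixes definitions, and Section \ref{sec:intuition} introduces a running example. The main theorems are stated in Section \ref{sec:overview}. Section \ref{sec:deform} leads from combinatorics to topology, and Section \ref{sec:reconstruct} leads back. In Section \ref{sec:thick} we recover the ambient torus from the fundamental group. Section \ref{sec:lines} contains the applications to line arrangements.

\section{The objects involved}\label{sec:objects}

\subsection{Toric and elliptic arrangements}
Let $V$ be a complex vector space of dimension $d\geq 1$ and let $\K$ be $\C$ or $\R$. Fix a subgroup $\Lambda\subset V$ generated by a $\K$-basis of $V$, and put $X=V/\Lambda$. In the \emph{toric} case $\K=\C$ we have $X\cong(\C^*)^d$. In the \emph{elliptic} case $\K=\R$ the group $X$ is a compact complex torus, for instance a product of elliptic curves.

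A complex linear hyperplane $\alpha\subset V$ is \emph{rational} if it is the $\K$-span of $\Lambda_\alpha:=\Lambda\cap\alpha$. Then $\Lambda/\Lambda_\alpha$ is a discrete subgroup of $V/\alpha\cong\C$, so the image of $\alpha$ in $X$ is closed.

\begin{definition}
An \emph{arrangement} in $X$ is a finite set $\A$ of hypersurfaces, each of which is the image of a translate of a rational hyperplane. This hyperplane is the \emph{direction} of the member. We write $D$ for the set of directions that occur, $n_\alpha$ for the number of members of direction $\alpha$, and $M=X\setminus\bigcup\A$ for the complement.
\end{definition}

For $\alpha\in D$ choose a linear form $\ell_\alpha$ with kernel $\alpha$. A \emph{circuit of directions} is a subset of $D$ whose forms are minimally dependent. It has between $3$ and $d+1$ elements. In the toric case we normalize $\ell_\alpha(\Lambda)=\Z$. Then $\chi_\alpha=\exp(2\pi i\ell_\alpha)$ is a primitive character, and the members of direction $\alpha$ are level sets of $\chi_\alpha$. A level set of a nonprimitive character is listed through its connected components.

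\subsection{The action on the semimatroid}
Let $S$ be the set of affine hyperplanes of $V$ that project onto a member of $\A$, and let $S_\alpha\subseteq S$ consist of those of direction $\alpha$. We write $H=\{\ell_H=b_H\}$, where $\ell_H=\ell_\alpha$ for $H\in S_\alpha$. The family $S$ is countable and locally finite. A subset of $S$ is \emph{central} if its intersection is nonempty, and its rank is then the codimension of this intersection. These data form a finitary semimatroid $(S,\mathcal C,\rk)$ on which $\Lambda$ acts by translations \cite{DR}. We denote this $\Lambda$-semimatroid by $\GS(\A)$.

Every $H\in S_\alpha$ has stabilizer $\Lambda_\alpha$. Thus $S_\alpha$ is a free $\Lambda/\Lambda_\alpha$-set with $n_\alpha$ orbits.

\begin{remark}\label{rem:circuits}
A subset $A\subseteq S$ is central if and only if its elements have distinct directions and every subset of $A$ whose directions form a circuit is central. Indeed, the system $\ell_H=b_H$, $H\in A$, is solvable exactly when the $b_H$ satisfy all linear relations among the $\ell_H$, and these are spanned by the relations of minimal support. A central set whose directions form a circuit will be called a \emph{central circuit}.
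\end{remark}

Throughout, $\A'$ is a second arrangement of the same kind, toric or elliptic, and primes mark the objects attached to it. An isomorphism $\varphi:\Lambda\to\Lambda'$ extends to a $\K$-linear isomorphism $\Phi:V\to V'$. The induced isomorphism of real Lie groups $X\to X'$ is also called $\Phi$.

\begin{definition}
An \emph{isomorphism $\GS(\A)\to\GS(\A')$ over $\varphi$} is a bijection $\sigma:S\to S'$ that matches the central sets, preserves their ranks, and satisfies $\sigma(H+\lambda)=\sigma(H)+\varphi(\lambda)$ for all $\lambda\in\Lambda$. We write $\GS(\A)\cong\GS(\A')$ if such a pair $(\varphi,\sigma)$ exists.
\end{definition}

\subsection{Complements}
The space $\tM=V\setminus\bigcup S$ is a connected cover of $M$ with deck group $\Lambda$. It corresponds to the surjection
$$\rho:\pi_1(M)\to\pi_1(X)=\Lambda$$
induced by the inclusion. A homomorphism $\psi:\pi_1(M)\to\pi_1(M')$ \emph{lies over} $\varphi$ if $\rho'\psi=\varphi\rho$. A continuous map $M\to M'$ lies over $\varphi$ if the induced homomorphism does.

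Homology and cohomology have rational coefficients. For a nowhere vanishing holomorphic function $g$ we write $[g]$ for the class of $\frac1{2\pi i}\dlog g$. We will use three classical facts.
\begin{itemize}
\item[(F1)] On a smooth complex algebraic variety, let $\omega$ be a $\C$-linear combination of forms $\dlog g_1\wedge\dots\wedge\dlog g_k$, where the $g_i$ are invertible regular functions. If the cohomology class of $\omega$ vanishes, then $\omega=0$. This is due to Deligne \cite[3.2.13--3.2.14]{Del}, and to Brieskorn for hyperplane complements (see \cite{OT}).
\item[(F2)] For a connected manifold $Y$ the natural map $H^j(\pi_1(Y))\to H^j(Y)$ is bijective for $j=1$ and injective for $j=2$. Hence an isomorphism of fundamental groups preserves the vanishing of products of two classes of degree one.
\item[(F3)] A field between $\C$ and $\C(x_1,\dots,x_d)$ of transcendence degree one over $\C$ has the form $\C(f)$ \cite{Igu}.
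\end{itemize}

\section{Geometric intuition: A closed zigzag}\label{sec:intuition}

The following family shows what the periodic semimatroid sees and its quotient does not. It will accompany us through the paper.

\begin{example}\label{ex:running}
Let $q\geq3$, let $\zeta=e^{2\pi i/q}$, and let $a$ be an integer prime to $q$. The toric arrangement $\A_{q,a}$ in $(\C^*)^2$ consists of the curves
$$x=\zeta^j,\quad y=\zeta^j\quad(j\in\Z/q\Z),\qquad x/y=1,\qquad x/y=\zeta^a .$$
An automorphism of the field $\C$ with $\zeta\mapsto\zeta^a$ carries $\A_{q,1}$ to $\A_{q,a}$. So the characters and the poset of layers do not depend on $a$.

Start on the curve $x=1$. It meets the first diagonal in a triple point, through which passes $y=1$. That curve meets the second diagonal in a triple point, through which passes $x=\zeta^a$. After $q$ such double steps the zigzag closes up, whatever the value of $a$.

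Now write $x=e^{2\pi i\xi}$, $y=e^{2\pi i\eta}$, and repeat the walk in the periodic arrangement, using the lifts $\xi-\eta=0$ and $\xi-\eta=a/q$ of the diagonals. It leads from $\xi=0$ to $\xi=a$. Other lifts change this displacement by a multiple of $q$. Thus the triple points and the deck action together record the residue of $\pm a$ modulo $q$.
\end{example}

Two features of this example are general. First, in logarithmic coordinates every incidence is a \emph{linear} condition on the constants $b_H$, so the realizations of a periodic semimatroid form a connected space. Second, triple points of the periodic arrangement give vanishing products in the cohomology of $\tM$. We will see that they can be told apart from all other vanishing products.

\section{Overview: the classification and its consequences}\label{sec:overview}

\subsection{Classification over the ambient group}

\begin{Mthm}\label{thm:A}
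Let $\A$ and $\A'$ be both toric or both elliptic, and let $\varphi:\Lambda\to\Lambda'$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item There is an isomorphism $\GS(\A)\to\GS(\A')$ over $\varphi$.
\item There is a diffeomorphism $X\to X'$, isotopic to $\Phi$, that takes $\A$ to $\A'$.
\item There is a homotopy equivalence $M\to M'$ over $\varphi$.
\end{enumerate}
If $d\leq2$, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] There is an isomorphism $\pi_1(M)\to\pi_1(M')$ over $\varphi$.
\end{enumerate}
\end{Mthm}

\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear. Lemma \ref{lem:shift} and Proposition \ref{prop:isotopy} give $(1)\Rightarrow(2)$. The remaining implications are Corollary \ref{cor:back}.
\end{proof}

\begin{remark}
In particular the fundamental group of $M$, its asphericity and its homology with local coefficients depend only on $\GS(\A)$. No orientation of the semimatroid is needed. In the other direction, the homotopy type over $X$ determines the poset of layers and the Tutte polynomial of the action.
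\end{remark}

\subsection{Forgetting the torus}
Let $m=m(\A)$ be the largest number of hyperplanes of $S$ that contain a common affine subspace of codimension two.

\begin{definition}
A toric arrangement is \emph{thick} if
\begin{itemize}
\item[(T1)] the forms $\ell_\alpha$, $\alpha\in D$, span $V^*$, and each lies in the span of the others;
\item[(T2)] $n_\alpha\geq m-1$ for all $\alpha\in D$.
\end{itemize}
\end{definition}

Condition (T1) implies $d\geq 2$ and $m\geq2$. Condition (T2) is automatic if $m=2$. It always holds after pulling back along the $k$-th power map of the torus with $k\geq m-1$, since this multiplies each $n_\alpha$ by $k$ and leaves $m$ unchanged.

\begin{Mthm}\label{thm:B}
Let $\A$ and $\A'$ be thick toric arrangements. Every isomorphism $\pi_1(M)\to\pi_1(M')$ lies over an isomorphism $\Lambda\to\Lambda'$. Consequently the following are equivalent.
\begin{enumerate}
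\item $\GS(\A)\cong\GS(\A')$.
\item $M$ and $M'$ are diffeomorphic.
\item $M$ and $M'$ are homotopy equivalent.
\end{enumerate}
If $d=2$, they are also equivalent to $\pi_1(M)\cong\pi_1(M')$.
\end{Mthm}

\begin{proof}
The first claim is Proposition \ref{prop:over}. The others then follow from Theorem~\ref{thm:A}.
\end{proof}

\begin{example}\label{ex:frame}
Consider a hyperplane arrangement in $\PP^d$ that consists of the coordinate hyperplanes and of some hyperplanes $x_i=bx_j$ with $b\neq0$. Its complement is that of a toric arrangement with $m\leq3$. This arrangement is thick if the pairs $\{i,j\}$ that occur form a $2$-edge-connected graph on $\{0,\dots,d\}$ and each occurs at least twice. In particular, $\A_{q,a}$ is thick.
\end{example}

\begin{example}
The first claim of Theorem \ref{thm:B} needs a hypothesis. The arrangement $\{x=1,\ y=1,\ x/y=1\}$ satisfies (T1) and has $n_\alpha=m-2$. The automorphism $(x,y)\mapsto(1-x,1-y)$ of its complement lies over no automorphism of $\Lambda$. We do not know whether homotopy equivalent complements of arbitrary toric arrangements must be diffeomorphic.
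\end{example}

\subsection{Line arrangements}
By the \emph{group} of a line arrangement in $\PP^2$ we mean the fundamental group of its complement.

\begin{Mthm}\label{thm:C}\hfill
\begin{enumerate}
\item Let $q\geq3$ and $\zeta=e^{2\pi i/q}$. For $a$ prime to $q$, the arrangements of $2q+5$ lines
$$xyz\,(x^q-z^q)(y^q-z^q)(x-y)(x-\zeta^ay)=0$$
are supersolvable and have isomorphic intersection lattices. The groups for $a$ and $a'$ are isomorphic if and only if $a'\equiv\pm a\pmod q$.
\item For every $s\geq2$ there are at least $(2^s-1)/(s+1)^3$ arrangements of $3s+6$ lines with isomorphic intersection lattices and pairwise nonisomorphic groups.
\end{enumerate}
In each family the complements are those of toric arrangements with the same characters and isomorphic posets of layers.
\end{Mthm}

\begin{proof}
See Section \ref{sec:lines}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c}
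Arrangements & Data equivalent to $\GS(\A)$ & Theorem\\\hline\hline
toric or elliptic & diffeomorphism type of $(X,\A)$ & \ref{thm:A}\\
toric or elliptic & homotopy type of $M$ over $X$ & \ref{thm:A}\\
toric or elliptic, $d\leq 2$ & the homomorphism $\pi_1(M)\to\Lambda$ & \ref{thm:A}\\\hline
thick toric & homotopy type of $M$ & \ref{thm:B}\\
thick toric, $d=2$ & the group $\pi_1(M)$ & \ref{thm:B}
\end{tabular}
\medskip
\caption{Topological counterparts of the action on the semimatroid.}\label{table}
\end{table}

\section{Parallel deformations}\label{sec:deform}

A \emph{shift} of $\A$ is a vector $u\in\C^{\A}$. For $H\in S$ lying over $Y\in\A$ we set $\ell_Y=\ell_H$, $u_H=u_Y$ and
$$H(u)=\{\ell_H=b_H+u_H\}.$$
We write $Y(u)$ for the image of $H(u)$ in $X$. The shift is \emph{admissible} if, for every finite $A\subseteq S$, the intersection $\bigcap_{H\in A}H(u)$ is nonempty exactly when $A$ is central. In that case the $Y(u)$ are distinct and form an arrangement $\A(u)$.

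\begin{lemma}\label{lem:shift}
If there is an isomorphism $\sigma:\GS(\A)\to\GS(\A')$ over $\varphi$, then $\A'=\Phi(\A(u))$ for an admissible shift $u$.
\end{lemma}

\begin{proof}
By equivariance, $\varphi$ maps the stabilizer of $H$ onto that of $\sigma(H)$. Stabilizers span directions over $\K$, so $\Phi^{-1}(\sigma(H))$ is a translate of $H$. Write it as $\{\ell_H=b_H+u_H\}$. Equivariance also gives $u_{H+\lambda}=u_H$, so these numbers define a shift. It is admissible because $\sigma$ matches the central sets.
\end{proof}

\begin{proposition}\label{prop:isotopy}
For every admissible shift $u$ there is a diffeomorphism of $X$, isotopic to the identity, that maps $Y$ onto $Y(u)$ for all $Y\in\A$.
\end{proposition}

\begin{proof}
We first join $0$ to $u$ through admissible shifts. For finite $A\subseteq S$ the set
$$L_A=\Big\{z\in\C\ \Big|\ \bigcap_{H\in A}H(zu)\neq\emptyset\Big\}$$
is the projection of a complex affine subspace of $V\times\C$. So it is empty, a point, or all of $\C$. If $A$ is central, then $L_A$ contains $0$ and $1$ and equals $\C$. Otherwise it contains neither and has at most one element. Hence $zu$ is admissible for all but countably many $z$. There are uncountably many circular arcs from $0$ to $1$ with disjoint interiors. We can therefore choose a smooth path $z:[0,1]\to\C$ from $0$ to $1$ such that every $z(t)u$ is admissible.

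For $Y\in\A$ let $\mathcal Y=\{(x,t)\mid x\in Y(z(t)u)\}$, a closed submanifold of $X\times[0,1]$. Let $\underline{\mathcal C}$ be the finite family of subsets of $\A$ that are images of central sets. For $B\in\underline{\mathcal C}$ choose a central set $A$ with image $B$, and subtract a point of $\bigcap_{H\in A} H$ from a point of $\bigcap_{H\in A}H(u)$. This gives a vector $w_B\in V$ with
$$\ell_Y(w_B)=u_Y\qquad\text{for all }Y\in B.$$
Let $U_B\subseteq X\times[0,1]$ be the complement of the union of the $\mathcal Y$ with $Y\notin B$. These open sets cover $X\times[0,1]$. Indeed, given $(x,t)$ and a lift $\tilde x$ of $x$, the set of all $H$ with $\tilde x\in H(z(t)u)$ is central by admissibility, and $(x,t)\in U_B$ for its image $B$.

Take a smooth partition of unity $(\tau_B)$ subordinate to this cover, and define a time-dependent vector field on $X$ by
$$v(x,t)=z'(t)\sum_{B\in\underline{\mathcal C}}\tau_B(x,t)\,w_B .$$
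At a point of $\mathcal Y$, every $B$ with $\tau_B\neq0$ contains $Y$, and so $\ell_Y(v)=z'(t)u_Y$. This says that $\partial_t+v$ is tangent to $\mathcal Y$. The field $v$ is bounded for a translation invariant metric on $X$, so its flow exists for all $t\in[0,1]$. The time-one map is the required diffeomorphism.
\end{proof}

\section{The semimatroid of a homotopy type}\label{sec:reconstruct}

We now recover $\GS(\A)$ from the action of $\Lambda$ on $H_1(\tM)$ and the cup product of $\tM$.

For $H\in S$ let $\mu_H\in H_1(\tM)$ be the class of a small positive loop around $H$, and let $e_H=[\ell_H-b_H]\in H^1(\tM)$. The $\mu_H$ generate $H_1(\tM)$, because any loop bounds a disc in $V$ that meets $\bigcup S$ transversally in finitely many smooth points. They are independent because $e_H(\mu_K)=\delta_{HK}$. So they form a basis, which $\Lambda$ permutes as it permutes $S$. The space $H^1(\tM)$ is the full dual of $H_1(\tM)$. For $\alpha\in D$ put
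$$P_\alpha=\operatorname{span}\{\mu_H\mid H\in S_\alpha\},\qquad E_\alpha=\operatorname{span}\{e_H\mid H\in S_\alpha\}.$$
We stress that $E_\alpha$ consists of \emph{finite} linear combinations.

\subsection{Directions}

\begin{lemma}\label{lem:directions}
Let $\psi:H_1(\tM)\to H_1(\tM')$ be a linear isomorphism that is equivariant with respect to $\varphi$, and let $\theta:H^1(\tM')\to H^1(\tM)$ be its transpose. Then $\alpha\mapsto\alpha':=\Phi(\alpha)$ is a bijection $D\to D'$ that preserves ranks and circuits. Moreover $n'_{\alpha'}=n_\alpha$ and $\theta(E'_{\alpha'})=E_\alpha$.
\end{lemma}

\begin{proof}
An element of $\Lambda\setminus\Lambda_\alpha$ preserves no finite nonempty subset of $S_\alpha$. So the stabilizer of a nonzero $p\in H_1(\tM)$ is the intersection of the $\Lambda_\alpha$ over the directions occurring in $p$. The groups $\Lambda_\alpha$ are pairwise incomparable, since $\Lambda_\alpha$ spans $\alpha$. Hence they are exactly the maximal stabilizers of nonzero vectors, and $P_\alpha$ is the fixed space of $\Lambda_\alpha$.

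It follows that there is a bijection $\alpha\mapsto\alpha'$ with $\varphi(\Lambda_\alpha)=\Lambda'_{\alpha'}$ and $\psi(P_\alpha)=P'_{\alpha'}$. Taking spans gives $\alpha'=\Phi(\alpha)$. Since $\Phi$ preserves dimensions of intersections, ranks and circuits are preserved. The number $n_\alpha$ is the dimension of the space of coinvariants of $P_\alpha$, so $n_\alpha=n'_{\alpha'}$.

Finally, $S_\alpha$ is a free $\Lambda/\Lambda_\alpha$-set with finitely many orbits. Therefore a class $v\in H^1(\tM)$ lies in $E_\alpha$ if and only if
\begin{itemize}
\item[--] $v$ vanishes on $P_\beta$ for all $\beta\neq\alpha$, and
\item[--] for every $p\in P_\alpha$ there are only finitely many $\lambda\in\Lambda/\Lambda_\alpha$ with $v(\lambda p)\neq0$.
\end{itemize}
Both conditions are preserved by $\theta$ and by its inverse.
\end{proof}

\subsection{Circuits}
The next lemma singles out individual hyperplanes inside the spaces $E_\alpha$.

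\begin{lemma}\label{lem:key}
Let $\{\alpha_0,\dots,\alpha_k\}$ be a circuit of directions and let $v_i\in E_{\alpha_i}$ be nonzero for $i=0,\dots,k$. Then
\begin{equation}\label{eq:product}
(v_1-v_0)(v_2-v_0)\cdots(v_k-v_0)=0\quad\text{in }H^k(\tM)
\end{equation}
if and only if there are $c\in\Q\setminus\{0\}$ and a central circuit $\{H_0,\dots,H_k\}$ with $v_i=c\,e_{H_i}$ for all $i$.
\end{lemma}

\begin{proof}
Choose forms $\ell_i$ with kernel $\alpha_i$ such that $\ell_0+\dots+\ell_k=0$. Let $b_0,\dots,b_k\in\C$ have sum zero and put $g_i=\ell_i-b_i$. Then $g_0+\dots+g_k=0$, and up to scalars this is the only linear relation among the $g_i$. For scalars $c_0,\dots,c_k$ write $\gamma_i=\prod_{l\neq i}c_l$. Expanding and using $\sum_i dg_i=0$ gives
\begin{equation}\label{eq:form}
\bigwedge_{i=1}^k\Big(c_i\frac{dg_i}{g_i}-c_0\frac{dg_0}{g_0}\Big)=\Big(\sum_{i=0}^k\gamma_ig_i\Big)\frac{dg_1\wedge\dots\wedge dg_k}{g_0g_1\cdots g_k}.
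\end{equation}
So this form vanishes if and only if $\gamma_0=\dots=\gamma_k$. Taking all $c_i$ equal proves the ``if'' part.

Now assume \eqref{eq:product}. Let $B_i\subset\C$ be the finite nonempty set of all $b$ such that the hyperplane $\{\ell_i=b\}$ occurs in $v_i$.

\smallskip\noindent{\em Claim.} Fix $j$, choose $b_i\in B_i$ for all $i\neq j$, and put $b_j=-\sum_{i\neq j}b_i$. Then $b_j\in B_j$, and the coefficient of $\{\ell_i=b_i\}$ in $v_i$ is the same for all $i$.

\smallskip\noindent{\em Proof of the claim.} Call this coefficient $c_i$, with $c_j=0$ if $b_j\notin B_j$. The hyperplanes $\{\ell_i=b_i\}$ have a common point $x$. Let $Y$ be the complement in $V$ of these $k+1$ hyperplanes and of all elements of $S$ through $x$. Let $U$ be an open ball centered at $x$ that meets no other element of $S$. Then $U\cap Y\subseteq\tM$, and the inclusion $U\cap Y\subseteq Y$ is a homotopy equivalence.

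If $H\in S$ misses $U$, then $e_H$ restricts to zero on $U\cap Y$. So $v_i$ restricts to $c_i[g_i]$. By \eqref{eq:product}, the form \eqref{eq:form} has trivial class on $U\cap Y$, hence on $Y$. By (F1) it vanishes. Thus every $\gamma_i$ equals $\gamma_j$, which is nonzero. It follows that all $c_i$ are nonzero and equal. This proves the claim.

\smallskip
The claim gives $-\sum_{i\neq j}B_i\subseteq B_j$ for every $j$. The additive group $\C$ can be totally ordered, so finite nonempty subsets satisfy $|B+B'|\geq|B|+|B'|-1$. With $s_i=|B_i|-1$ we obtain
$$s_j\geq\sum_{i\neq j}s_i\qquad(j=0,\dots,k).$$
Summing over $j$ yields $\sum_i s_i\geq k\sum_i s_i$. Since $k\geq2$, every $s_i$ is zero. So each $v_i$ is a multiple of a single $e_{H_i}$. By the claim the $H_i$ have a common point and the coefficients agree.
\end{proof}

\begin{remark}
Finiteness of the supports is essential. For the lines $\xi\in\Z$, $\eta\in\Z$, $\xi-\eta\in\Z$, the three infinite sums $v_i=\sum_{H\in S_{\alpha_i}}e_H$ also satisfy \eqref{eq:product}. The action of $\Lambda$ excludes such classes through Lemma \ref{lem:directions}.
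\end{remark}

\subsection{Reconstruction}

\begin{proposition}\label{prop:reconstruct}
In the situation of Lemma \ref{lem:directions}, suppose that for all $k\leq d$ and all $w_1,\dots,w_k\in H^1(\tM')$ we have
$$w_1\cdots w_k=0\iff\theta(w_1)\cdots\theta(w_k)=0.$$
Then there is an isomorphism $\GS(\A)\to\GS(\A')$ over $\varphi$.
\end{proposition}

\begin{proof}
Let $T\subseteq S$ be the union of all central circuits, and define $T'\subseteq S'$ likewise. Both sets are invariant under the deck groups.

Let $\{H_0,\dots,H_k\}$ be a central circuit, with directions $\alpha_0,\dots,\alpha_k$. The classes $e_{H_i}$ satisfy \eqref{eq:product}. By Lemma \ref{lem:directions} the classes $\theta^{-1}(e_{H_i})$ lie in $E'_{\alpha_i'}$, and the $\alpha'_i$ form a circuit. Since $k\leq d$, these classes satisfy \eqref{eq:product} as well. By Lemma \ref{lem:key} they are nonzero multiples of $e_{H_0'},\dots,e_{H_k'}$ for a central circuit $\{H'_0,\dots,H'_k\}$.

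So we can define $\sigma:T\to T'$ by requiring $\theta^{-1}(e_H)$ to be proportional to $e_{\sigma(H)}$. The same construction with the roles of $\A$ and $\A'$ exchanged gives an inverse. Hence $\sigma$ is a bijection that matches the central circuits. It is equivariant because $\theta$ is, and it maps $T\cap S_\alpha$ onto $T'\cap S'_{\alpha'}$.

Since $n_\alpha=n'_{\alpha'}$, the sets $S_\alpha\setminus T$ and $S'_{\alpha'}\setminus T'$ consist of equally many free orbits of the groups $\Lambda/\Lambda_\alpha\cong\Lambda'/\Lambda'_{\alpha'}$. Matching these orbits in any way extends $\sigma$ to an equivariant bijection $S\to S'$ that maps each $S_\alpha$ onto $S'_{\alpha'}$. By Remark \ref{rem:circuits} it matches all central sets. The rank of a central set is that of its set of directions, so ranks are preserved.
\end{proof}

\begin{corollary}\label{cor:back}
In Theorem \ref{thm:A}, (3) implies (1). If $d\leq2$, then (4) implies (1).
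\end{corollary}

\begin{proof}
A homotopy equivalence $M\to M'$ over $\varphi$ lifts to a homotopy equivalence $\tM\to\tM'$ that is equivariant with respect to $\varphi$. Proposition \ref{prop:reconstruct} applies to the induced map on $H_1$.

An isomorphism $\pi_1(M)\to\pi_1(M')$ over $\varphi$ restricts to an isomorphism from $\ker\rho=\pi_1(\tM)$ to $\ker\rho'=\pi_1(\tM')$. The deck action on $H_1$ is induced by conjugation, so the induced map on $H_1$ is equivariant. If $d\leq 2$, the hypothesis of Proposition \ref{prop:reconstruct} holds by (F2).
\end{proof}

\section{Thick arrangements}\label{sec:thick}

In this section $\A$ is toric and satisfies (T1). Our goal is to recognize the subspace $H^1(X)\subseteq H^1(M)$ from the cup product.

Write each $Y\in\A$ as $\{\chi_Y=t_Y\}$, where $\chi_Y=\chi_\alpha$ for the direction $\alpha$ of $Y$. The ring $\C[X]$ of Laurent polynomials is factorial, and the elements $\chi_Y-t_Y$ are prime. So every invertible regular function on $M$ is a product of a constant, a character and integer powers of the $\chi_Y-t_Y$. The kernel of $\rho$ is normally generated by small loops around the members. Hence
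$$H^1(M)=H^1(X)\oplus\bigoplus_{Y\in\A}\Q\,[\chi_Y-t_Y].$$

For $\alpha\in D$ let $R_\alpha$ be the span of $[\chi_\alpha]$ and of the classes $[\chi_Y-t_Y]$ with $Y$ of direction $\alpha$. It has dimension $n_\alpha+1$. Call a subspace of $H^1(M)$ \emph{isotropic} if the product of any two of its elements is zero. Each $R_\alpha$ is isotropic, being pulled back from a punctured line.

The proof of the next lemma begins with the logarithmic Castelnuovo--de Franchis argument, compare \cite{Bau,Cat}.

\begin{lemma}\label{lem:isotropic}
Every isotropic subspace $R\subseteq H^1(M)$ of dimension at least $m$ is contained in some $R_\alpha$.
\end{lemma}

\begin{proof}
Choose invertible regular functions $g_1,\dots,g_r$ on $M$ whose classes form a basis of $R$. By (F1), $dg_i\wedge dg_j=0$ for all $i,j$. So the $g_i$ generate a field of transcendence degree one, which equals $\C(f)$ for some $f$ by (F3). Write $g_i=h_i(f)$ with rational functions $h_i$ on $\PP^1$.

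The divisors of the $h_i$ have degree zero and are linearly independent. Hence the union $Z$ of their supports has at least $r+1\geq m+1\geq3$ points. After a M\"obius transformation we may assume $\infty\notin Z$. Write $f=P/Q$ with coprime $P,Q\in\C[X]$, and put $F_c=P-cQ$ for $c\in Z$. The $F_c$ are pairwise coprime and pairwise nonproportional. Any three of them satisfy a linear relation with nonzero coefficients.

Each $g_i$ is a constant times a product of integer powers of the $F_c$, and each $F_c$ occurs in some $g_i$. Since the $g_i$ are invertible on $M$, the zero set $\Delta_c\subset X$ of $F_c$ is a union of members of $\A$. Different $\Delta_c$ share no member.

Suppose that $P$ and $Q$ have a common zero. An irreducible component of their common zero set has codimension two and lies in one member of each $\Delta_c$. Lifting near a smooth point of this component, we find $m+1$ hyperplanes of $S$ with a common subspace of codimension two. This contradicts the definition of $m$. So the sets $\Delta_c$ are pairwise disjoint.

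For $\alpha\in D$, grade $\C[X]$ by the group of characters modulo powers of $\chi_\alpha$. We claim that, for some $\alpha$, three of the $F_c$ are homogeneous.
\begin{itemize}
\item[--] Suppose that at least two of the $\Delta_c$ are nonempty. Members of different directions always meet, so all members of all $\Delta_c$ have the same direction $\alpha$. Then every $F_c$ is a character times a polynomial in $\chi_\alpha$.
\item[--] Otherwise two of the $F_c$ are scalar multiples of distinct characters. Their ratio is a constant times a nonzero power of a primitive character $\chi$. A third $F_c$ is a combination of these two with nonzero coefficients, so it vanishes on a level set of $\chi$. Hence $\chi=\chi_\alpha^{\pm1}$ for some $\alpha\in D$, and all three are homogeneous.
\end{itemize}
The linear relation among these three elements forces them to have the same degree. So some ratio $(f-c)/(f-c')$ with $c\neq c'$ lies in $\C(\chi_\alpha)$. Then $f$ and all $g_i$ lie in $\C(\chi_\alpha)$. A level set of $\chi_\alpha$ that is not a member of $\A$ meets $M$, so it carries no zero or pole of $g_i$. Therefore $[g_i]\in R_\alpha$ for all $i$.
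\end{proof}

\begin{proposition}\label{prop:over}
If $\A$ and $\A'$ are thick, every isomorphism $\psi:\pi_1(M)\to\pi_1(M')$ lies over an isomorphism $\Lambda\to\Lambda'$.
\end{proposition}

\begin{proof}
By symmetry we may assume $m\leq m'$. By (F2), the induced isomorphism $\theta:H^1(M')\to H^1(M)$ and its inverse preserve isotropic subspaces.

Let $\alpha'\in D'$. By (T2) we have $\dim R'_{\alpha'}\geq m'\geq m$. So Lemma \ref{lem:isotropic} gives $\alpha\in D$ with $\theta(R'_{\alpha'})\subseteq R_\alpha$. The same lemma, applied to $\A'$, gives $\beta'\in D'$ with
$$R'_{\alpha'}\subseteq\theta^{-1}(R_\alpha)\subseteq R'_{\beta'}.$$
This forces $\beta'=\alpha'$, and so $\theta(R'_{\alpha'})=R_\alpha$. The spaces $R'_{\alpha'}$ span $H^1(M')$, while no proper subfamily of the $R_\alpha$ spans $H^1(M)$. Hence $\theta$ maps the family of all $R'_{\alpha'}$ bijectively onto the family of all $R_\alpha$.

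The intersection $R_\alpha\cap\sum_{\beta\neq\alpha}R_\beta$ is contained in $\Q[\chi_\alpha]$, and by (T1) it equals this line. Again by (T1), these lines span $H^1(X)$. Thus
$$H^1(X)=\sum_{\alpha\in D}\Big(R_\alpha\cap\sum_{\beta\neq\alpha}R_\beta\Big),$$
and therefore $\theta(H^1(X'))=H^1(X)$. The kernel of $\rho$ is the set of elements of $\pi_1(M)$ on which all classes of $H^1(X)$ vanish. We conclude that $\psi(\ker\rho)=\ker\rho'$.
\end{proof}

\section{Fundamental groups of line arrangements}\label{sec:lines}

Call a toric arrangement \emph{rigid} if each of its admissible shifts comes from a translation, that is, has the form $u_Y=\ell_Y(w)$ for some $w\in V$.

\begin{lemma}\label{lem:rigid}
Let $\A$ and $\A'$ be thick arrangements in $(\C^*)^2$ with $\pi_1(M)\cong\pi_1(M')$. If $\A$ is rigid, then a translation followed by an automorphism of the algebraic group $(\C^*)^2$ takes $\A$ to $\A'$.
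\end{lemma}

\begin{proof}
Theorem \ref{thm:B} gives $\GS(\A)\cong\GS(\A')$. Now apply Lemma \ref{lem:shift}. In the toric case $\Phi$ is complex linear, so it induces an algebraic automorphism.
\end{proof}

All toric arrangements below have the three directions $x$, $y$, $x/y$, with at least two members in each. They are thick by Example \ref{ex:frame}. Taking closures in $\PP^2$ and adding the three coordinate lines produces a line arrangement with the same complement.

\begin{proof}[Proof of Theorem \ref{thm:C}.(1)]
The line arrangement in the statement is the one obtained from $\A_{q,a}$. The field automorphism of Example \ref{ex:running} shows that its intersection lattice does not depend on $a$.

The lines through $[0:1:0]$ are the components of $xz(x^q-z^q)=0$. Any two of the other lines meet on one of them:
\begin{itemize}
\item[--] two components of $y(y^q-z^q)=0$ meet on $z=0$;
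\item[--] the two diagonals meet each other, and the line $y=0$, on $x=0$;
\item[--] a diagonal meets a line $y=\zeta^jz$ at a point with $x^q=z^q$.
\end{itemize}
So $[0:1:0]$ is a modular point and the arrangement is supersolvable.

Next we show that $\A_{q,a}$ is rigid. Use the forms $\xi,\eta,\xi-\eta$. Let an admissible shift have entries $p_j$ on $x=\zeta^j$, entries $\bar p_j$ on $y=\zeta^j$, and entries $r_0,r_1$ on the two diagonals. (The bar is only a label.) The triple points persist, so
$$p_j-\bar p_j=r_0,\qquad p_{j+a}-\bar p_j=r_1\qquad(j\in\Z/q\Z).$$
Thus $p_{j+a}-p_j=r_1-r_0$ for all $j$. Summing over $j$ gives $r_1=r_0$. Since $a$ is prime to $q$, all $p_j$ are equal, and then so are all $\bar p_j$. The shift is the translation by $(p_0,\bar p_0)$.

Suppose that the groups for $a$ and $a'$ are isomorphic. The map provided by Lemma \ref{lem:rigid} preserves the direction $x/y$, which is the only one with exactly two members. So it pulls $x/y$ back to a constant multiple of $(x/y)^{\pm1}$. Comparing the ratios of the two levels gives $\zeta^{a'}=\zeta^{\pm a}$. Conversely, complex conjugation takes $\A_{q,a}$ to $\A_{q,-a}$.
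\end{proof}

\begin{example}
The smallest pair in this family has $q=5$ and $a=1,2$, and consists of two arrangements of $15$ lines. Supersolvable arrangements are of fiber type \cite{OT}. So both complements are aspherical, and both groups are semidirect products of two finitely generated free groups. The two complements are Galois conjugate varieties. Hence, as in Serre's examples \cite{Ser}, the two groups have isomorphic profinite completions.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C}.(2)]
Put $q=2^s-1$ and $\zeta=e^{2\pi i/q}$. The set
$$B=\{0,1,2,4,\dots,2^{s-1}\}\subseteq\Z/q\Z$$
has $s+1$ elements and is closed under doubling. For $a$ prime to $q$ let $\B_a$ consist of the curves
$$x=\zeta^{ab},\qquad y^{-1}=\zeta^{ab},\qquad x/y=\zeta^{ab}\qquad(b\in B).$$
The associated line arrangement has $3s+6$ lines. These arrangements are conjugate under automorphisms of $\C$. So neither the intersection lattice nor the poset of layers depends on $a$.

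To see that $\B_a$ is rigid, use the forms $\xi,-\eta,\xi-\eta$ and call the entries of an admissible shift $p_b,\bar p_b,r_b$. The triple points give
$$p_b+\bar p_c=r_{b+c}\qquad\text{whenever }b,\ c,\ b+c\in B.$$
After subtracting a translation we may assume $p_0=\bar p_0=0$. Then $p_b=r_b=\bar p_b$ and $p_{2b}=2p_b$ for all $b\in B$. Since $2^sb=b$, we get $p_b=2^sp_b$. So the shift is zero.

Suppose that the groups for $a$ and $a'$ are isomorphic. By Lemma \ref{lem:rigid}, the set $\{\zeta^{a'b}\mid b\in B\}$ is a constant multiple of $\{\zeta^{\varepsilon ab}\mid b\in B\}$ for a sign $\varepsilon$. The first set contains $1$ and $\zeta^{a'}$. Hence $a'\in a(B-B)$, and this leaves at most $(s+1)^2$ values of $a'$ for each $a$.

The number $q$ has at most $s$ distinct prime factors. So the number of residues prime to $q$ is at least $q\prod_{j=2}^{s+1}(1-1/j)=q/(s+1)$. The groups therefore fall into at least $q/(s+1)^3$ isomorphism classes.
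\end{proof}

\end{document}
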